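\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\k{\mathfrak{k}}
\def\p{\mathfrak{p}}
\def\u{\mathfrak{u}}
\def\m{\mathfrak{m}}
\def\ev{\overline{0}}
\def\od{\overline{1}}
\def\gt{\mathord{>}}
\def\lt{\mathord{<}}
\def\cx{\mathord{\times}}
\def\co{\mathord{\circ}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sch}{sch}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Functions on Supersymmetric Spaces of the General Linear Supergroup}
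\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}

\begin{abstract}
We determine the composition multiplicities of $\C[G/K]$ for $G=GL(m|n)$ and $K$ either $OSp(m|n)$ or $GL(r|s)\times GL(m-r|n-s)$, in every rank and every block. We also construct a canonical semisimple filtration of each block, of minimal length, and compute its layers by counting circles in a planar diagram. For $K=OSp(m|n)$ the blocks are indecomposable, and this filtration is both the socle and the radical filtration.
\end{abstract}

\section{Introduction}

Let $G=GL(m|n)$ act on $V=\C^{m|n}$. Let $K$ be either $OSp(m|n)$, with $n$ even, or the stabilizer $GL(V')\times GL(V'')$ of a decomposition $V=V'\oplus V''$. Our aim is to describe the $G$-module $A=\C[G/K]$: which simple modules occur in it, how often, and in which layers. By Serganova's list \cite{Se}, the only further kinds of symmetric subgroups of $G$ are $Q(n)$ and $P(n)$, for $m=n$.

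For an ordinary symmetric space, the Cartan--Helgason theorem settles this problem, because the algebra of functions is semisimple. For a supersymmetric space it usually is not, and its blocks may have infinite length. Sherman \cite[Question A]{Sh3} asks which indecomposable modules map to $\C[G/K]$, and regards a full answer as possibly out of reach.

Highest weight functions were studied by Alldridge and Schmittner \cite{AS} and by Sherman \cite{Sh2,Sh3}. The eigenvalues of invariant differential operators were recently found by Reif, Sahi, Serganova and Sherman \cite{RSSS}. Less is known about the module itself. The supersphere, which has rank one, is treated in \cite{Z,Co,Sh1}. For $K=OSp(m|n)$ the closest work is that of Sergeev and Veselov \cite{SV}. They determine the spherical Kac modules, and they match the \emph{finite-dimensional} generalized eigenspaces of the radial operators with indecomposable projective modules. Here we treat all blocks, for both families of subgroups.

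\subsection{Structure of Paper}
The results are stated below. Section \ref{sec_back} recalls the representation theory of $G$, and section \ref{sec_tools} develops the tools. Section \ref{sec_proc} reduces the main theorem to a statement about projective modules. That statement is proved for $OSp(m|n)$ in section \ref{sec_osp} and for $GL(V')\times GL(V'')$ in section \ref{sec_gr}. Socle filtrations are computed in section \ref{sec_soc}.

Our problem is a higher-rank analogue of the one in Sherman's treatment of the supersphere \cite[\S10]{Sh1}. There, Frobenius reciprocity counts maps into $\C[G/K]$, and a commuting action of $\mathfrak{sl}_2$ arranges the composition factors in three symmetric layers. We count maps from projective modules, and our layers come from a generic nilpotent element of the center of the module category. Two ingredients are borrowed. One is the diagram calculus of Brundan and Stroppel \cite{BS1,BS2,BS4}. The other is the Hecke algebra relation of Etingof, Freund and Ma \cite{EFM}, whose simplest case underlies Lemma \ref{exchange}. Our distinction between two kinds of circles is modeled on annular Khovanov homology \cite{APS}.

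\subsection{Statement of Main Results}
Put $\delta=m-n$, and call the elements of $\Z+\frac{\delta+1}{2}$ \emph{sites}. A dominant integral weight $\lambda=(\lambda_1,\dots,\lambda_m|\lambda'_1,\dots,\lambda'_n)$ determines sites
\[
p_i=\lambda_i-i+\tfrac{\delta+1}{2},\qquad q_j=-\lambda'_j+j-\tfrac{m+n+1}{2}.
\]
Label a site by $\gt$ if it is only a $p_i$, by $\lt$ if it is only a $q_j$, by $\cx$ if it is both, and by $\co$ if it is neither. The symbols $\cx,\co$ are \emph{letters}. The arrangement of the symbols $\gt,\lt$ is the \emph{core}. Blocks are indexed by cores $\chi$, and the number $d$ of symbols $\cx$ is constant on a block. We write $A=\bigoplus A_\chi$ for the block decomposition.

The \emph{cap diagram} of a weight is drawn above the line. Each $\cx$ is joined to a $\co$ on its right by a cap, and a vertical ray rises from each remaining $\co$, so that no two of these arcs cross. Below the line we draw \emph{cups}, which depend only on $K$ and the core. Some of them are \emph{marked}.

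\begin{itemize}
\item Let $K=OSp(m|n)$. Join consecutive letters in pairs, in such a way that far to the left the cups begin at sites congruent to $\frac{1-m-n}{2}$ modulo $2$. The core is \emph{admissible} if no cup encloses a $\gt$, and every maximal run of symbols $\lt$ outside the cups has even length. A cup is marked if it encloses an even number of symbols $\lt$.
\item Let $K=GL(V')\times GL(V'')$, with $\dim V'=(r|s)$ and $\dim V''=(r'|s')$ ordered so that
\[
w=\tfrac12\big((r'-s')-(r-s)\big)\geq0.
\]
The core is \emph{admissible} if it is invariant under $p\mapsto -p$ and there is no letter at $0$. Join the letters at $p$ and $-p$ by a cup, and mark it if $|p|>w$. Let $k_1$ be $r$ minus the number of symbols $\gt$ to the right of $w$. Let $k_2$ be $s'$ minus the number of symbols $\lt$ to the right of $w$.
\end{itemize}

Let $h$ be the number of unmarked cups. For a weight $\mu$ with admissible core, the cap diagram and the cups together form circles and lines. Call a component \emph{essential} if it contains an odd number of marked cups. Let $e=e(\mu)$ be the number of essential circles and $c=c(\mu)$ the number of inessential circles. Put $b(\mu)=0$ if some line is inessential, and otherwise define $b(\mu)$ by the table. A binomial coefficient is zero unless its lower entry is an integer between $0$ and its upper entry.
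\renewcommand{\arraystretch}{1.6}
\[
\begin{tabular}{|c|c|c|c|}
\hline
$K$ & $b(\mu)$ & $A_\chi\neq0$ iff & $\ell$\\
\hline
$OSp(m|n)$ & $1$ if $e=0$, otherwise $0$ & $d\geq h$ & $(d+h)/2$\\
\hline
$GL(V')\times GL(V'')$ & $\binom{e}{(e+k_1-k_2)/2}$ & $k_1,k_2\geq0$ & $h+\min(k_1,k_2)$\\
\hline
\end{tabular}
\]
\renewcommand{\arraystretch}{1}

\begin{thm}\label{main}
If $\chi$ is not admissible then $A_\chi=0$. If $\chi$ is admissible, then $A_\chi$ is nonzero exactly in the cases listed in the table. In those cases it has a canonical filtration
\[
0=W_{-\ell-1}\subset W_{-\ell}\subset\dots\subset W_\ell=A_\chi
\]
whose layers are semisimple and satisfy
\[
[W_j/W_{j-1}:L(\mu)]=b(\mu)\binom{c(\mu)}{(c(\mu)-j)/2}.
\]
In particular $[A:L(\mu)]=2^{c(\mu)}b(\mu)$. The Loewy length of $A_\chi$ is $2\ell+1$.
\end{thm}

\begin{thm}\label{rigid}
Let $K=OSp(m|n)$. Every nonzero $A_\chi$ is indecomposable, and $W$ is both its socle filtration and its radical filtration. It is a projective module of finite length if $d=h$, and it has infinite length if $d>h$.
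\end{thm}

\begin{remark}
Some comments on these statements:
\begin{itemize}
\item The blocks with $d=h$ in Theorem \ref{rigid} give the projective modules of \cite{SV}. The first other example is the principal block of $GL(2|2)/OSp(2|2)$. It has three layers. The top and bottom are each the sum of all even powers of the Berezinian. The middle contains once each simple module whose two caps join three consecutive cups into a line.
\item Theorem \ref{main} holds for all $r,s$, including those for which the pair has no Iwasawa decomposition.
\item For $GL(V')\times GL(V'')$ the filtration need not be the socle filtration. For $GL(2|2)/GL(1|1)^2$ the principal block has $\ell=1$, while the trivial module occurs only in layer $0$, with multiplicity two. We do not determine the indecomposable summands for this family, and we do not treat $Q(n)$, $P(n)$, or orthosymplectic $G$.
\end{itemize}
\end{remark}

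\section{Notation, Definitions, and Background}\label{sec_back}

\subsection{Notation List}
\begin{itemize}
\item $\g=\k\oplus\p$, the symmetric decomposition, and $\g=\g_{-1}\oplus\g_0\oplus\g_1$, the usual grading;
\item $L(\mu)$, $P(\mu)$, $K(\mu)$, the simple module, its projective cover, and the Kac module;
\item $D(M)=\Hom_K(M,\C)$ and $D_\mu=D(P(\mu))$;
\item $R_\mu$, the image of $\End P(\mu)$ in $\End D_\mu$;
\item $\Lambda_c=\C[t_1,\dots,t_c]/(t_1^2,\dots,t_c^2)$;
\item $*$, an unspecified letter in a diagram.
\end{itemize}

\subsection{Basic Notation}
We use finite-dimensional $G$-modules on which $\operatorname{diag}(1_m,-1_n)$ acts as the parity operator. This element lies in $K$, so $A$ is a union of such modules. Frobenius reciprocity gives $D(M)=\Hom_G(M,A)$. Hence $[A:L(\mu)]=\dim D_\mu$.

\subsection{Projective Modules}
The facts in this subsection and the next come from the equivalence between our category and the modules over a Khovanov arc algebra \cite{BS4}, together with the description of that algebra and its projective functors in \cite{BS1,BS2}.

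An \emph{orientation} of $\mu$ is a weight obtained by exchanging the letters at the ends of some of its caps. A \emph{surgery} takes two arcs of a cap diagram which border a common region and are not both rays, and reconnects them in the other planar way. Two weights of a block are \emph{adjacent} if their cap diagrams differ by a surgery.

\begin{enumerate}
\item[(P1)] $P(\mu)$ has a filtration by the modules $K(\lambda)$, one for each orientation $\lambda$ of $\mu$.
\item[(P2)] For adjacent $\mu,\nu$ there is a map $P(\nu)\to P(\mu)$, called an \emph{arrow}. The images of the arrows span $\rad P(\mu)$. Thus $\Ext^1(L(\mu),L(\nu))=0$ unless $\mu,\nu$ are adjacent.
\item[(P3)] Each site $p$ carrying a letter gives an endomorphism $x_p$ of the identity functor of the block, called a \emph{dot}. On $P(\mu)$, the dots at the two ends of a cap $\gamma$ act by the same operator $x_\gamma$, and the dot on a ray $\gamma$ acts by $x_\gamma=0$. The dots on the $d$ caps identify $\End P(\mu)$ with $\Lambda_d$.
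\item[(P4)] If $\nu$ arises from $\mu$ by surgery on $\gamma$ and $\gamma'$, then the composite of arrows $P(\mu)\to P(\nu)\to P(\mu)$ is $x_\gamma+x_{\gamma'}$. Each $x_\gamma$ is a linear combination of such composites.
\end{enumerate}

\subsection{Translation Functors}
Let $\Omega\in\g\otimes\g$ be the invariant tensor acting on $V\otimes V$ as the signed flip, and put $X=\Omega+\delta/2$. Let $F_{p\to p+1}M$ be the generalized eigenspace of $X$ in $M\otimes V$ with eigenvalue $p+\frac12$. Let $F_{p\to p-1}M$ be the one in $M\otimes V^*$ with eigenvalue $\frac12-p$. The functor $F_{p\to q}$ sends $K(\lambda)$ to a module filtered by Kac modules, one for each way of moving some $p_i$ from $p$ to $q$ or some $q_j$ from $q$ to $p$. It is nonzero in three situations, according to the symbols at $(p,q)$.

\begin{itemize}
\item \textbf{Transport:} $(\gt,*)\mapsto(*,\gt)$ or $(*,\lt)\mapsto(\lt,*)$. The functor is an equivalence of blocks. It preserves the sequence of letters, the cap diagrams and the dots.
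\item \textbf{Creation:} $(\gt,\lt)\mapsto(*,*)$. An indecomposable projective $M$ goes to the projective with a new cap $\gamma$ joining $p$ and $q$. The old dots are preserved, so $\End FM$ is free over $\End M$ with basis $1,x_\gamma$. Another basis is $1,X$. The latter follows by adjunction from \cite[Theorem 5.27]{CR}, applied to an extremal weight space of the categorical $\mathfrak{sl}_2$-action.
\item \textbf{Merge:} $(*,*)\mapsto(\lt,\gt)$. On an indecomposable projective $M$, attach a cup to the cap diagram at $p$ and $q$. If it joins two rays, then $FM=0$. If it closes a cap $\gamma$, then $FM=P(\nu)\otimes\C[x_\gamma]/(x_\gamma^2)$, where $\nu$ is what remains. Otherwise $FM=P(\nu)$, where $\nu$ is the resulting diagram. In the last two cases the dots of $M$ act as the dots on the corresponding arcs. A merge kills every simple module which has no cap joining $p$ and $q$.
\end{itemize}

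\section{Coinvariants and their Properties}\label{sec_tools}

\subsection{The Exchange Relation}
Restriction to $K$ makes certain translation functors interchangeable.

\begin{lemma}\label{exchange}
There are natural isomorphisms as follows.
\begin{enumerate}
\item For $K=OSp(m|n)$, $D\circ F_{p\to p+1}\cong D\circ F_{p\to p-1}$. This isomorphism carries $X$ to $1-X$.
\item For $K=GL(V')\times GL(V'')$, $D\circ F_{p\to q}\cong D\circ F_{-q\to-p}$ whenever $|p+q|\neq2w$. This isomorphism carries $X$ to $-X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Omega=\Omega_\k+\Omega_\p$. On $D(M\otimes V)$ and $D(M\otimes V^*)$, the operator $\Omega_\k$ acts as $-1\otimes C$, where $C$ is the Casimir element of $\k$ determined by $\Omega_\k$.

In case (1), $C$ acts on $V$ by $(\delta-1)/2$, so $X=\frac12+\Omega_\p$. The invariant form identifies $V^*$ with $V$ over $K$, and this identification reverses the sign of the action of $\p$. It therefore carries $X$ to $1-X$.

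In case (2), let $\sigma$ be $1$ on $V''$ and $-1$ on $V'$, and likewise on the duals. Then $C=\delta/2+w\sigma$, and $\sigma$ anticommutes with $\Omega_\p$. Thus $Z=X+w\sigma$ satisfies
\begin{equation}\label{hecke}
\sigma Z=-Z\sigma,\qquad Z^2=X^2-w^2
\end{equation}
on $D(M\otimes V)$ and on $D(M\otimes V^*)$. It follows that $\sigma Z$ anticommutes with $X$ and has square $w^2-X^2$. It is the required isomorphism away from the eigenvalues $\pm w$.
\end{proof}

\subsection{Types}
\begin{definition}
For $b>0$, a weight $\mu$ has \emph{type} $(b,c)$ if $R_\mu\cong\Lambda_c$ and $D_\mu$ is free of rank $b$ over $R_\mu$. It has type $(0,c)$, for every $c$, if $D_\mu=0$.
\end{definition}

\begin{lemma}\label{move}
Let $F,F'$ be the functors on the two sides of an isomorphism in Lemma \ref{exchange}, in either order. Let $M$ be an indecomposable projective. Suppose that $F$ acts on $M$ as a transport or a creation, with $FM=P(\mu)$, and that $F'$ acts as a transport or a merge.
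\begin{enumerate}
\item If $F'M=0$ then $D_\mu=0$.
\item If $F'M=P(\nu)$ and $\nu$ has type $(b,c)$, then $\mu$ has type $(b,c)$.
\item Suppose $F'$ closes a cap $\gamma$, leaving $\nu$. Then $D_\mu$ is free over $\C[x_\gamma]/(x_\gamma^2)$. If $\nu$ has type $(b,c)$, then $\mu$ has type $(b,c+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $\End P(\mu)$ is generated by $\End M$ and $X$. By Lemma \ref{exchange}, we may therefore identify $D_\mu$ with $D(F'M)$, and $R_\mu$ with the algebra generated there by $\End M$ and $X$. This proves (1).

In (2), $\End M$ maps onto $\End P(\nu)$, which contains $X$. So $R_\mu=R_\nu$.

In (3), the image of $\End M$ is $\End P(\nu)[x_\gamma]/(x_\gamma^2)$. This algebra is its own commutant in $\End F'M$, so it contains $X$. Hence $D_\mu=D_\nu\otimes\Lambda_1$ and $R_\mu=R_\nu\otimes\Lambda_1$.
\end{proof}

\subsection{Adjacent Weights}
\begin{lemma}\label{parity}
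If $\mu,\nu$ are adjacent and $b(\mu),b(\nu)\neq0$, then $c(\mu)-c(\nu)=\pm1$.
\end{lemma}

\begin{proof}
Consider a weight all of whose lines are essential. Its lines match its rays in pairs. We claim that this matching of the ordered set of rays depends only on the block.

For $K=OSp(m|n)$, no cup or cap passes a ray, so each line joins two consecutive rays. For $K=GL(V')\times GL(V'')$, take a point on the vertical axis lying below all unmarked cups and above all marked cups. A line is essential exactly when this point is in the region between its two rays, so all the lines are nested. In both cases the matching is determined by what happens far from the origin, where it is independent of the weight. This proves the claim.

A surgery between two different lines changes the matching, so it cannot relate $\mu$ and $\nu$. Any other surgery, or its inverse, splits one component in two, because the diagram is planar. A circle split from a line must be inessential, since the line stays essential. An essential circle splits into one circle of each kind. An inessential circle splits into two circles of the same kind. In every case $c$ changes by one.
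\end{proof}

\section{Explanation of Procedure for Proof}\label{sec_proc}

The next two sections prove the following.

\begin{prop}\label{type}
We have $A_\chi=0$ unless $\chi$ is admissible and satisfies the condition in the third column of the table. Every weight $\mu$ with admissible core has type $(b(\mu),c(\mu))$.
\end{prop}

For each family we take the same steps.
\begin{enumerate}
\item Compute the contribution of each Kac module to $\dim D_\mu$.
\item Use Lemma \ref{exchange} to remove caps, keeping track of $b$ and $c$.
\item Examine directly the diagrams which cannot be simplified.
\end{enumerate}
Before doing so, we deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Fix an admissible block, and put $N=\sum_p n_px_p$ for scalars $n_p$. This is an endomorphism of the identity functor with $N^{d+1}=0$.

Let $b(\mu)\neq0$, and let $\m$ be the maximal ideal of $R_\mu\cong\Lambda_c$. The dots span $\m/\m^2$. So the coefficient of each $t_i$ in the image of $N$ is a nonzero linear form in finitely many $n_p$. There are countably many weights, and we choose the $n_p$ so that none of these forms vanishes.

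Let $W$ be the monodromy filtration of $N$ on $A_\chi$ \cite[1.6.1]{De}. This is the unique finite filtration with $NW_j\subset W_{j-2}$ such that $N^j:\gr_j\to\gr_{-j}$ is an isomorphism for all $j\geq0$. Its terms are $G$-submodules. The exact functor $\Hom_G(P(\mu),-)$ takes it to the monodromy filtration of $N$ on $D_\mu$.

On the associated graded of $\Lambda_c$ for the $\m$-adic filtration, $N$ acts by its linear part. After rescaling the $t_i$, this is the lowering operator of the $\mathfrak{sl}_2$-module $(\C^2)^{\otimes c}$. By uniqueness,
\begin{equation}\label{adic}
W_jD_\mu=\m^{\lceil(c-j)/2\rceil}D_\mu,
\end{equation}
where nonpositive powers of $\m$ mean $R_\mu$. So $W$ is independent of the choice of $N$, and its layers have the stated multiplicities.

A composition factor $L(\mu)$ of $\gr_j$ has $c(\mu)\equiv j\pmod 2$. By Lemma \ref{parity}, no two such factors are adjacent. By (P2), $\gr_j$ is semisimple.

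It remains to find the largest $c(\mu)$ with $b(\mu)\neq0$. An inessential circle contains an unmarked cup or at least two cups. An essential circle contains at least one cup. The circles together contain at most $d$ cups, since each has as many cups as caps. Therefore
\[
2c+e\leq d+h.
\]
For $K=OSp(m|n)$ this gives $c\leq\ell$. If $d\geq h$, we attain equality as follows. Put $\cx\co$ on the unmarked cups, $\cx\cx$ on $(d-h)/2$ marked cups, and $\co\co$ on the rest. Here $d\equiv h\pmod 2$, because $n$ is even and the number of symbols $\lt$ is congruent to $h$.

For $K=GL(V')\times GL(V'')$, counting the symbols on the $2w$ sites between $-w$ and $w$ and on the remaining sites gives
\begin{equation}\label{k1k2}
k_1+k_2=d-h.
\end{equation}
Also $b(\mu)\neq0$ forces $e\geq|k_1-k_2|$, so again $c\leq\ell$. If $k_1,k_2\geq0$, we attain equality as follows. Draw $h+|k_1-k_2|$ concentric caps on the letters nearest to $0$. On the next letters draw $\min(k_1,k_2)$ caps on each side, each joining consecutive letters.

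Thus $A_\chi\neq0$ in the listed cases, and $W$ has $2\ell+1$ layers. Finally, (P4) shows that $NM\subset\rad^2M$ for every module $M$. Since $N^\ell A_\chi\neq0$, the Loewy length is at least $2\ell+1$.
\end{proof}

\section{The $OSp(m|n)$ Case}\label{sec_osp}

\subsection{Kac Modules}
Call a weight \emph{compatible} if its core is admissible, its letters agree on each marked cup, and they differ on each unmarked cup. The spherical Kac modules were found in \cite{SV}. We need the answer in the following form.

\begin{lemma}\label{kac_osp}
The module $K(\lambda)$ is projective over $K$. The space $D(K(\lambda))$ is one-dimensional if $\lambda$ is compatible, and zero otherwise.
\end{lemma}

\begin{proof}
The involution defining $\k$ exchanges $\g_1$ and $\g_{-1}$. So $\k+\g_0+\g_1=\g$ and $\k\cap(\g_0+\g_1)=\k_{\ev}$. Hence $K(\lambda)$ is induced, as a $K$-module, from the restriction to $O(m)\times Sp(n)$ of the simple $\g_0$-module of highest weight $\lambda$. It is therefore projective. By the classical theorem, $D(K(\lambda))$ is one-dimensional if all $\lambda_i$ are even and $\lambda'_{2j-1}=\lambda'_{2j}$ for all $j$, and it is zero otherwise.

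To translate this, read the diagram from the beginning of a cup far to the left. Keep two counts: the number of symbols $\cx,\lt$ passed, and the number of symbols $\co,\lt$ passed. The conditions say that the first count is even on arrival at each $\co$ or $\gt$, and the second is even on arrival at each $\cx$ or $\gt$.

Inside a cup exactly one count is odd, and each $\lt$ changes which one. So no $\gt$ occurs there, and the closing letter is forced: it equals the opening letter exactly when the cup is marked. On leaving a cup both counts are even, so the runs of $\lt$ outside the cups have even length. Conversely, a compatible weight satisfies both conditions.
\end{proof}

By (P1), $\dim D_\mu$ is the number of compatible orientations of $\mu$. Along a component the letter changes at each cap and at each unmarked cup. A circle can thus be labeled in two ways if it is inessential, and in no way if it is essential. A line has $\co$ at both ends and has one more cup than caps. It can be labeled in one way if it is essential, and in no way otherwise. Hence
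\begin{equation}\label{dim_osp}
\dim D_\mu=2^{c(\mu)}b(\mu).
\end{equation}
A compatible weight has a $\cx$ on each unmarked cup, so $A_\chi\neq0$ forces $d\geq h$.

\subsection{Proof of Proposition \ref{type}}
We apply Lemmas \ref{exchange}(1) and \ref{move} at three consecutive sites with middle site $p$. The table lists the symbols of $M$ and of its two translates.
\renewcommand{\arraystretch}{1.3}
\[
\begin{tabular}{|c|c|c|c|}
\hline
Move & $M$ & $F_{p\to p+1}M$ & $F_{p\to p-1}M$\\
\hline
(a) & $(*,\gt,*)$ & $(*,*,\gt)$, transport & $(\gt,*,*)$, transport\\
\hline
(b) & $(\lt,*,\lt)$ & $(\lt,\lt,*)$, transport & $(*,\lt,\lt)$, transport\\
\hline
(c) & $(\lt,*,*)$ & $(\lt,\lt,\gt)$, merge & $(*,\lt,*)$, transport\\
\hline
(d) & $(*,\gt,\lt)$ & $(*,*,*)$, creation & $(\gt,*,\lt)$, transport\\
\hline
\end{tabular}
\]
\renewcommand{\arraystretch}{1}
Move (b) passes a pair $\lt\lt$ across a letter. Move (a) passes a $\gt$ across a cup whose ends are neighboring sites. These two moves preserve admissibility, the type, and the diagram of caps and marked cups. We use them freely, and argue by induction on $d$.

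\medskip
\textbf{There is an unmarked cup.} By (b) we may assume that it reads $(*,\lt,*)$. Move (c) attaches this cup to the cap diagram and deletes its two letters. If it joins two rays, then $\mu$ has an inessential line and $D_\mu=0$. If it closes a cap, then an inessential circle is deleted, and Lemma \ref{move}(3) applies. Otherwise the components and their marks are unchanged, and Lemma \ref{move}(2) applies. In the last two cases $d$ drops by one.

\medskip
\textbf{All cups are marked and $d>0$.} Choose a cap joining consecutive letters. If these letters lie on the same cup, they form an essential circle, and $D_\mu=0$ by \eqref{dim_osp}. Otherwise use (a) and (b) to bring the two cups onto four consecutive sites. Move (d) replaces these sites by $(\gt,*,\lt,*)$. Two marked cups and the cap between them have become one unmarked cup. So $b$ and $c$ are unchanged, $d$ drops by one, and Lemma \ref{move}(2) applies.

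\medskip
\textbf{All cups are marked and $d=0$.} Then $b=1$ and $c=0$, and $D_\mu=\C$ by \eqref{dim_osp}. \qed

\section{The $GL(V')\times GL(V'')$ Case}\label{sec_gr}

\subsection{Kac Modules}
Kac modules are no longer projective over $K$, so we use characters.

\begin{lemma}\label{kac_gr}
There are integers $\langle\lambda\rangle$ with the following properties.
\begin{enumerate}
\item If a projective module $P$ has a filtration by Kac modules $K(\lambda)$, then $\dim D(P)$ is the sum of the corresponding $\langle\lambda\rangle$.
\item We have $\langle\lambda\rangle=\pm1$ if the core is admissible, each unmarked cup carries exactly one $\cx$, each marked cup carries at most one $\cx$, and exactly $k_1$ marked cups carry $\cx$ on the left. Otherwise $\langle\lambda\rangle=0$.
\item Two nonzero values $\langle\lambda\rangle$, $\langle\kappa\rangle$ in a block are equal if the same cups carry a $\cx$ in $\lambda$ and in $\kappa$.
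\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=(z',z'')$ and $y=(y',y'')$ be the torus coordinates belonging to $V_{\ev}$ and $V_{\od}$, split according to $V=V'\oplus V''$. Group them as $\mathbf u=(z'',y')$ and $\mathbf v=(z',y'')$. Then $\mathbf u$ has $2w$ more entries than $\mathbf v$.

Let $\u\subset\k_{\od}$ have the weights $z'/y'$ and $y''/z''$, and let $\u^-$ be its opposite. The trivial $K$-module has a Koszul resolution by the modules coinduced from $S^i\u^*$, viewed as modules over $\k_{\ev}+\u^-$. Apply $\Hom_K(P,-)$, which is exact. Since $P$ is free over $\Lambda\u^-$, Weyl's integration formula gives
\[
\dim D(P)=\frac1{|W_K|}\operatorname{CT}\left(\sch P\cdot\frac{\prod_{\alpha\text{ even}}(1-e^\alpha)}{\prod_{\alpha\text{ odd}}(1-e^\alpha)}\right).
\]
Here $\alpha$ runs over the roots of $\k$, $W_K$ is its Weyl group, and the constant term is taken in the region $|\mathbf v|\ll|\mathbf u|$. Define $\langle\lambda\rangle$ by the same expression with $K(\lambda)$ in place of $P$. This proves (1).

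In what follows, $\pm$ is a sign independent of $\lambda$. Write $[t]=t^{1/2}-t^{-1/2}$ and $|\lambda'|=\sum\lambda'_j$. Then
\[
\sch K(\lambda)=\pm(-1)^{|\lambda'|}\det(z_i^{p_j})\det(y_i^{-q_j})\,\frac{\prod_{i,j}[z_i/y_j]}{\prod_{i<j}[z_i/z_j]\prod_{i<j}[y_i/y_j]}.
\]
The last fraction, multiplied by the root factors of $\k$, is
\[
\pm\frac{\prod_{i<j}[\mathbf u_i/\mathbf u_j]\prod_{i<j}[\mathbf v_i/\mathbf v_j]}{\prod_{i,j}[\mathbf u_i/\mathbf v_j]}.
\]
By the Cauchy--Vandermonde identity, this is $\pm$ a determinant with rows indexed by the $\mathbf u_i$. It has a column $\sum_{p>w}(\mathbf v_j/\mathbf u_i)^p$ for each $j$, and a column $\mathbf u_i^{-p}$ for each $|p|<w$. Here $p$ runs over sites.

Expand this determinant by the Cauchy--Binet formula and take the constant term. To record the result, introduce anticommuting variables $\xi_p,\eta_p$ and a commuting variable $\tau$. Then $\pm(-1)^{|\lambda'|}\langle\lambda\rangle$ is the coefficient of $\tau^r\xi_{p_1}\cdots\xi_{p_m}\eta_{q_1}\cdots\eta_{q_n}$ in
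\[
\prod_{|p|<w}(\xi_p+\eta_{-p})\prod_{p>w}\big(1+(\xi_p+\eta_{-p})(\tau\xi_{-p}+\eta_p)\big).
\]
For $p>w$, the nonconstant part of the factor at $p$ is
\[
\tau\xi_p\xi_{-p}+\eta_{-p}\eta_p+\xi_p\eta_p-\tau\xi_{-p}\eta_{-p}.
\]
For $0<p<w$, the factors at $p$ and $-p$ multiply to the same expression with $\tau=1$. If $0$ is a site, its factor is $\xi_0+\eta_0$. This proves (2).

For (3), move a $\cx$ from $-p$ to $p$ across a cup, and ignore the power of $\tau$. Three signs arise. The local factor contributes $-1$, and $(-1)^{|\lambda'|}$ contributes $(-1)^{2p}$. Reordering the variables contributes $-1$ for each $\gt$ or $\lt$ between $-p$ and $p$. There are $2p-1$ sites in that range, and an even number of them are letters. So the third sign is $(-1)^{2p-1}$, and the product of the three is $1$.
\end{proof}

By \eqref{k1k2}, a weight with $\langle\lambda\rangle\neq0$ has $k_2$ marked cups carrying $\cx$ on the right. So $A_\chi\neq0$ forces $\chi$ to be admissible with $k_1,k_2\geq0$.

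\subsection{The Edge at the Origin}
Lemma \ref{exchange} gives no relation between different functors at the edge joining $-\frac12$ and $\frac12$. The next lemma takes its place.

\begin{lemma}\label{origin}
Suppose $\delta$ is even, $w>0$, and the core is admissible with letters at $\pm\frac12$. Let $\theta$ be the merge at these sites followed by the creation.
\begin{enumerate}
\item If $\nu$ has a cap $\gamma$ joining $\pm\frac12$, then $D_\nu=H\otimes\C[x_\gamma]/(x_\gamma^2)$, where the dots of all other caps act on $H$.
\item Suppose $\mu$ has no such cap. If it has rays at both sites, then $D_\mu=0$. Otherwise $\theta P(\mu)=P(\nu)$ with $\nu$ as in (1), and $\mu$ has type $(b,c)$ if and only if $\nu$ has type $(b,c+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P(\nu)=F_{-1/2\to1/2}M$. On $D_\nu$ the operator $X$ is nilpotent. By \eqref{hecke}, $\sigma$ commutes with $X^2$, so it preserves $D_\nu$, and $Z$ is invertible there. Let $H$ be the $1$-eigenspace of $\sigma$. It is stable under $\End M$, and
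\[
D_\nu=H\oplus ZH=H\oplus XH.
\]
Both $1,X$ and $1,x_\gamma$ are bases of $\End P(\nu)$ over $\End M$. Hence $D_\nu=H\oplus x_\gamma H$, which proves (1).

The functor $\theta$ kills $K(\lambda)$ if the letters at $\pm\frac12$ agree. Otherwise it gives an extension of the Kac modules for the two orders of these letters. The cup at $\pm\frac12$ is unmarked, so Lemma \ref{kac_gr} gives
\[
\dim D(\theta P(\mu))=2\dim D_\mu.
\]
This settles the case of two rays.

In the remaining case, $\mu$ arises from $\nu$ by surgery on $\gamma$ and another arc $\gamma'$. By (P4), the composite $D_\nu\to D_\mu\to D_\nu$ is $x_\gamma+x_{\gamma'}$. By (1), its kernel is $(x_\gamma-x_{\gamma'})D_\nu$ and its rank is $\frac12\dim D_\nu=\dim D_\mu$. Therefore
\[
D_\mu\cong D_\nu/(x_\gamma-x_{\gamma'})D_\nu\cong H,
\]
compatibly with the dots. Thus $D_\nu\cong D_\mu\otimes\Lambda_1$ and $R_\nu\cong R_\mu\otimes\Lambda_1$. This gives one implication.

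For the other, suppose $R_\nu\cong\Lambda_{c+1}$. The element $x_\gamma$ has square zero and does not lie in $\m^2$. Its linear part is then a multiple of a single $t_i$, so some automorphism of $\Lambda_{c+1}$ takes it to $t_i$. Hence $R_\mu\cong\Lambda_c$, and $D_\nu/x_\gamma D_\nu$ is free over it of the same rank as $D_\nu$ over $R_\nu$.
\end{proof}

\subsection{Proof of Proposition \ref{type}}
Call a site \emph{inner} if $|p|<w$, and \emph{outer} otherwise. Lemmas \ref{exchange}(2) and \ref{move} give two moves. Both take place at neighboring nonzero sites of the same sign, which are both inner or both outer.
\begin{enumerate}
\item[(a)] Exchange a letter with a neighboring $\gt$ or $\lt$, and do the same at the mirror sites. Both functors are transports. The type and the diagram of caps and marked cups are preserved.
\item[(b)] Remove a cap joining the two sites, and merge the two mirror sites. Here the cap is produced by a creation, whose partner is the merge.
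\end{enumerate}
In (b), the removed cap and the two cups at its ends carry an even number of marks. If the merge joins two rays, then $\mu$ has an inessential line and $D_\mu=0$. If it closes a cap, then an inessential circle is deleted, and Lemma \ref{move}(3) applies. Otherwise all components keep their kind, and Lemma \ref{move}(2) applies. The number $k_1-k_2$ is unchanged. So the proposition for the new weight implies it for $\mu$, and $d$ has dropped by two. We argue by induction on $d$.

\medskip
\textbf{Inner letters, $\delta$ odd.} If $h>0$, use (a) to place letters at $\pm1$. The sites $-1,0,1$ read $(*,\gt,*)$ or $(*,\lt,*)$. In the first case, $P(\mu)$ is the transport $F_{1\to0}M$ of a projective $M$ with symbols $(*,*,\gt)$. The partner $F_{0\to-1}$ is a merge, and it produces $(\gt,\lt,\gt)$. In the second case, use $F_{0\to1}$ and $F_{-1\to0}$ on $(*,*,\lt)$ to produce $(\lt,\gt,\lt)$.

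In both cases an unmarked cup is attached to the cap diagram, the new core is admissible, and $k_1,k_2$ are unchanged. Lemma \ref{move} and induction apply, as they did for an unmarked cup in section \ref{sec_osp}. So we may assume $h=0$.

\medskip
\textbf{Inner letters, $\delta$ even.} If $h>0$, use (a) to place letters at $\pm\frac12$. Two rays at these sites form an inessential line, and then $D_\mu=0$. If $\mu$ has neither two rays nor a cap there, then $\theta$ preserves $b$ and raises $c$ by one. By Lemma \ref{origin}, we may therefore assume that $\mu$ has a cap joining $\pm\frac12$.

If $h\geq2$, also place letters at $\pm\frac32$. Apply to $P(\mu)$ the merge and then the creation at $(-\frac32,-\frac12)$. The result is $P(\mu_1)$, where $\mu_1$ has a cap at these two sites, and $\theta P(\mu_1)=P(\mu)$. By (b) and induction, the proposition holds for $\mu_1$. By Lemma \ref{origin}, it holds for $\mu$. So we may assume that $h\leq1$, and that the inner letters, if there are any, are joined by a cap at $\pm\frac12$.

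\medskip
\textbf{Outer letters.} Suppose some cap has both ends on the same side of $0$, and choose an innermost such cap. Its ends are outer and are consecutive letters. Use (a) to make them neighbors, and then apply (b).

\medskip
\textbf{Concentric caps.} Now every cap closes up with a single cup. We have $c=h$ and $e=d-h=k_1+k_2$, and every line is essential. By Lemma \ref{kac_gr}, there are $2^h\binom e{k_1}$ orientations with $\langle\lambda\rangle\neq0$, and these values are all equal. A dimension is nonnegative, so
\[
\dim D_\mu=2^h\binom e{k_1}=2^{c}b(\mu).
\]
We claim that the dots of the outer caps act by zero on $D_\mu$. We work inward from the outermost cap.

For the outermost cap $\gamma$, let $\nu$ be the result of surgery with the nearest ray on the right. Then $\nu$ has a cap on consecutive outer letters, and rays at the mirror sites. Moves (a) and (b) give $D_\nu=0$. By (P4), $x_\gamma=0$ on $D_\mu$.

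Next let $\gamma$ be an outer cap lying directly under $\gamma'$, and suppose $x_{\gamma'}=0$ on $D_\mu$. Let $x$ be the dot at the left end of $\gamma'$. Surgery on $\gamma,\gamma'$ gives a weight $\nu$ with two mirror-image caps on consecutive outer letters. By (a), (b) and Lemma \ref{move}(3), the kernel of $x$ on $D_\nu$ equals its image.

The maps induced by arrows commute with $x$, which vanishes on $D_\mu$. So $D_\mu\to D_\nu$ lands in $xD_\nu$, and $D_\nu\to D_\mu$ kills $xD_\nu$. Their composite $x_\gamma+x_{\gamma'}$ is therefore zero. This proves the claim.

If $h=0$, it follows that $\mu$ has type $(b(\mu),0)$. If $h=1$, then Lemma \ref{origin}(1) shows that it has type $(b(\mu),1)$. \qed

\section{Computation of Socle Filtrations}\label{sec_soc}

We now prove Theorem \ref{rigid}. Throughout, $K=OSp(m|n)$ and $A_\chi\neq0$. Call a compatible weight \emph{reduced} if each unmarked cup carries $\cx\co$, in this order. As seen in section \ref{sec_proc}, a reduced weight has $c=\ell$.

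\subsection{The Socle Filtration}
\begin{lemma}\label{socle}
The socle of $A_\chi$ is $W_{-\ell}$.
\end{lemma}

\begin{proof}
Suppose $L(\mu)\subset A_\chi$. Then $D(K(\mu))\neq0$, so $\mu$ is compatible. Suppose an unmarked cup carries $\co\cx$. Move (b) of section \ref{sec_osp} relates two equivalences, so it also applies to simple modules. We may thus assume that the cup reads $(\co,\lt,\cx)$, with middle site $p$. Then $L(\mu)=F_{p\to p-1}L$, where $L$ is simple with symbols $(\lt,\co,\cx)$. The merge $F_{p\to p+1}$ kills $L$. Lemma \ref{exchange} gives $D(L(\mu))=0$, a contradiction.

So $\mu$ is reduced and $c(\mu)=\ell$. A map $P(\mu)\to A$ which factors through $L(\mu)$ is killed by all dots. By \eqref{adic}, it lies in $W_{-\ell}D_\mu$. The reverse inclusion holds because $W_{-\ell}$ is semisimple.
\end{proof}

Say that $\varphi\in D_\mu$ has \emph{level} $j$ if it lies in $W_jD_\mu$ but not in $W_{j-1}D_\mu$. Since the layers are semisimple, composing with an arrow lowers the level by at least one. We claim that if $j>-\ell$, then some arrow lowers it by exactly one.

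If $j>-c(\mu)$, then \eqref{adic} shows that some dot lowers the level by exactly two. By (P4), a dot is a linear combination of products of two arrows, and the claim follows.

If $j=-c(\mu)$, then Lemma \ref{socle} shows that $\varphi$ does not kill $\rad P(\mu)$. So its composite with some arrow $P(\nu)\to P(\mu)$ is nonzero. That composite has level at least $-c(\nu)$, and $-c(\nu)\geq j-1$ by Lemma \ref{parity}. This proves the claim.

The image of a map of level $j$ therefore has Loewy length $j+\ell+1$. Hence $W$ is the socle filtration.

\subsection{The Radical Filtration}
The constants lie in the socle of $A$, so the trivial module occurs in the bottom layer of its block. By Theorem \ref{main} it also occurs in the top layer. This gives a nonzero invariant functional $I$ on $A$.

The kernel of the pairing $(f,g)\mapsto I(fg)$ is a proper $G$-stable ideal. Since $G/K$ is affine and homogeneous, this ideal is zero \cite[\S3]{Sh2}. So $A$ embeds in the $G$-finite part of its dual, and $[A:L]\leq[A:L^*]$ for every simple $L$. Applying this to $L^*$ gives equality. The multiplicities are finite, so the embedding is an isomorphism.

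In particular, duality preserves $c$ and $\ell$. The radical layers of $A_\chi$ are dual to the socle layers of the dual block. The formula in Theorem \ref{main} is symmetric under $j\mapsto-j$, so $\rad^kA_\chi$ and $W_{\ell-k}$ have the same composition multiplicities. The first is contained in the second, so they are equal.

\subsection{Indecomposability}
Suppose $A_\chi=A_1\oplus A_2$. Each nonzero $D_\mu$ is cyclic over a local algebra, so it equals $\Hom_G(P(\mu),A_i)$ for a single $i$. Similarly, by Lemma \ref{kac_osp}, each compatible $K(\lambda)$ maps nontrivially to exactly one $A_i$.

The same lemma gives $\Ext^1_G(K(\lambda),A)=\Ext^1_K(K(\lambda),\C)=0$ for all $\lambda$. By (P1), $\dim\Hom_G(P(\mu),A_i)$ is thus the number of compatible orientations of $\mu$ attached to $A_i$. So all compatible orientations of one weight are attached to the same summand.

Every compatible weight is an orientation of a reduced weight. Suppose that in a reduced weight a marked cup carries $\cx\cx$ and the next marked cup carries $\co\co$. These four letters are joined by two caps, so the weight with the two pairs interchanged is an orientation of it. Such interchanges connect all reduced weights of the block. Hence one of $A_1,A_2$ is zero.

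If $d>h$, there are infinitely many reduced weights, so $A_\chi$ has infinite length. If $d=h$, the unique reduced weight $\mu$ has $c=d$, so $\End P(\mu)$ acts faithfully on $D_\mu$. The product of all its dots has image the simple socle of $P(\mu)$. A generator of $D_\mu$ is therefore an embedding $P(\mu)\to A_\chi$. As $P(\mu)$ is injective and $A_\chi$ is indecomposable, $A_\chi\cong P(\mu)$. \qed

\end{document}
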